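\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\def\O{{\mathcal O}}
\def\G{{\mathcal G}}
\def\LL{{\mathcal L}}
\def\K{{\mathcal K}}
\def\RR{{\mathcal R}}
\def\e{\varepsilon}
\def\Aut{\operatorname{Aut}}
\def\Min{\operatorname{Min}}
\def\val{\operatorname{val}}

\title[A sharp bound for the valence of the Minset]{A sharp bound for the valence of the minimally displaced set of an irreducible automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a relatively irreducible automorphism of $G_1*\dots*G_k*F_n$ of exponential growth. We show that any simplex of the deformation space is a face of at most $\nu_{2n+k-2}$ simplices meeting the minimally displaced set of $\phi$, where $\nu=(1,3,20,210,2980,\dots)$ is an explicit sequence. The bound depends neither on the automorphism nor on the groups $G_i$. It is attained for $k\geq 2$, and it is optimal up to a factor of two for $k=1$.
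\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection*{Overview}

Outer Space \cite{CV} is a locally finite union of simplices. Local finiteness is lost when one works relative to a collection of free factors, as is natural for a reducible automorphism. The relevant space is then the deformation space $\O(\G)$ of a splitting $\G:G=G_1*\dots*G_k*F_n$ \cite{GL}. At a vertex with infinite group, two edges can be folded in infinitely many ways, so one simplex can be a face of infinitely many others.

An automorphism $\phi$ that is irreducible relative to $\G$ has a set $\Min(\phi)\subset\O(\G)$ of points of least Lipschitz displacement $\lambda(\phi)$. Francaviglia and Martino \cite{FM} identified it with the set of points supporting train track maps, in the spirit of \cite{BH}. Francaviglia, Martino and Syrigos proved that $\Min(\phi)$ is uniformly locally finite when $\lambda(\phi)>1$ \cite{FMS1}, and used this to prove that it is co-compact \cite{FMS2}.

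The uniformity in \cite{FMS1} is over the simplices meeting $\Min(\phi)$, for a fixed $\phi$. The proof bounds the number of neighbours by a quantity of the form $C\lambda(\phi)^{O(D^3)}$. Here $D$ is the dimension of $\O(\G)$, and $C$ depends on $D$ and on the orders of the finite $G_i$. This leaves open whether complicated automorphisms really have more neighbours.

\subsection*{Main results of the paper}
We show that they do not, and we find the best bound. For an open simplex $\Delta$ of $\O(\G)$, define the \emph{valence}
$$\val_\phi(\Delta)=\#\{\text{open simplices }\Delta' :\ \Delta\text{ is a face of }\Delta',\ \Delta'\cap\Min(\phi)\neq\emptyset\},$$
where $\Delta'=\Delta$ is allowed. The other neighbours of $\Delta$ are its faces, of which there are at most $2^D$. Let $A(x)=x+\cdots$ be the power series satisfying $2A=x+e^A-1$, and define integers $\nu_m$ by
\begin{equation}\label{egf}
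\sum_{m\geq0}\nu_m\frac{x^m}{m!}=\frac{e^{A(x)}}{2-e^{2A(x)}}.
\end{equation}
Then $\nu_0,\nu_1,\ldots=1,3,20,210,2980,\dots$, and
\begin{equation}\label{asy}
\nu_m\sim\frac{\sqrt2-1}{2}\,\frac{m!}{\rho^{m+1}},\qquad \rho=1+\log2-\sqrt2 .
\end{equation}

\begin{thm*}[Theorems~\ref{upper} and~\ref{sharp}]
Let $\G:G=G_1*\dots*G_k*F_n$ be a free splitting with $k\geq1$.
\begin{enumerate}
\item If $\phi\in\Aut(\G)$ is irreducible and $\lambda(\phi)>1$, then every simplex $\Delta$ of $\O(\G)$ satisfies
$$\val_\phi(\Delta)\leq\nu_{2n+k-2}.$$
\item Suppose that $n+k\geq3$ and that some $G_i$ has more than two elements. Then there are a fully irreducible $\phi$ with $\lambda(\phi)>1$, and a simplex $\Delta$ meeting $\Min(\phi)$, such that $\val_\phi(\Delta)=\nu_{2n+k-2}$ if $k\geq2$, and $\val_\phi(\Delta)\geq\frac12\nu_{2n+k-2}$ if $k=1$.
\end{enumerate}
\end{thm*}

In part (1), $\Delta$ itself need not meet $\Min(\phi)$. If $G=F_N$, the number $\nu_{2N-3}$ serves for all such splittings and automorphisms at once.

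\begin{rem}
For $k=0$ the space is already locally finite, and for $k\geq1$, $n+k\leq2$ no automorphism has $\lambda(\phi)>1$. Irreducibility cannot be dropped \cite{FMS1}. Irreducible automorphisms with $\lambda(\phi)=1$ are treated by Collins \cite{Col}. We do not determine the exact maximum when $k=1$, or when every $G_i$ has order two.
\end{rem}

The proof in \cite{FMS1} lists the turns that might be folded, and that list grows with the images of the edges. We use instead the attracting lamination, which is legal at all points of $\Min(\phi)$ simultaneously. A simplex having $\Delta$ as a face is obtained by blowing up vertices into trees. Such a blow-up consists of a finite rooted tree and a group element for each leaf. We show that on $\Min(\phi)$ the group elements are determined by one bit per leaf, recording whether the path from the root to that leaf is legal. What remains is an extremal problem for two-coloured trees, which is solved by a Whitehead graph in the form of a star.

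The lamination and its Whitehead graphs come from Bestvina, Feighn and Handel \cite{BFH1}; see \cite{Sy,FMS2} for free products. For free groups, the relation between Whitehead graphs and the splitting of vertices of train tracks was developed by Handel and Mosher \cite{HM}, and the resulting local structure of axis bundles was described by Pfaff and Tsang \cite{PT}. Our examples follow the scheme, used by Pfaff \cite{Pf}, of composing elementary maps so as to prevent Nielsen paths and then checking Whitehead graphs.

\subsection*{Structure of the paper}
Section~\ref{s2} introduces the trees counted by $\nu_m$. Sections~\ref{s3} and~\ref{s4} encode the neighbours of a simplex, Section~\ref{s5} contains the counting, and Section~\ref{s6} proves the upper bound. The examples are in Section~\ref{s7}. Standard material is collected at the end, in Section~\ref{s8}.

\section{Preliminaries}\label{s2}

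\begin{conv}
The splitting $\G$ is fixed, with $k\geq1$ and all $G_i$ non-trivial. Points of $\O=\O(\G)$ are $G$-trees. We identify the non-free vertices of all these trees, and likewise their ends. A \emph{line} is a pair of distinct ends, and is realised as a geodesic in every tree of $\O$.

Through Section~\ref{s6}, $\phi$ is irreducible and $\lambda=\lambda(\phi)>1$. For each $Y\in\Min(\phi)$ we fix a train track map $f_Y$ as in Theorem~\ref{tt}. Two directions at a point of $Y$ lie in the same \emph{gate} if some iterate of $f_Y$ identifies them. A turn is \emph{illegal} if its directions lie in the same gate, and a geodesic is \emph{legal} if it crosses no illegal turn. Edges are legal, and $f_Y$ sends legal geodesics to legal geodesics, multiplying lengths by $\lambda$.
\end{conv}

\begin{defn}
A \emph{shape} on a finite set $E$ is a finite rooted tree whose leaves are labelled bijectively by $E$, and in which every vertex other than the root and the leaves has at least two children. These other vertices are called \emph{nodes}. The root may have any positive number of children; if it has one, the shape is \emph{planted}. A point is \emph{over} the leaf $z$ if it lies strictly between the root and $z$. We write $\tau_z$ for the number of nodes over $z$.
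\end{defn}

\begin{defn}
A \emph{coloured shape} is a shape together with a proper subset $J\subsetneq E$ of \emph{red} leaves; the other leaves are \emph{black}. The \emph{black subtree} is spanned by the root and the black leaves. The closures of the components of its complement are the \emph{red trees}. Each is a planted shape, attached to the black subtree at its \emph{foot}. The \emph{red forest} is the set of red trees, regarded as abstract planted shapes. A coloured shape is \emph{centred} at a black leaf $u$ if every foot is over $u$.
\end{defn}

\begin{lem}\label{nu}
On a set of $m+1$ elements, there are $\nu_m$ coloured shapes centred at a given element $u$. Moreover $\nu_a\nu_b\leq\nu_{a+b}$.
\end{lem}
\begin{proof}
The exponential generating function of planted shapes satisfies $A=x+(e^A-1-A)$, so it is our series $A$. Follow the path from the root to $u$ in a centred coloured shape. At the root there hangs a possibly empty set of black planted shapes. At each node there hangs a non-empty set of planted shapes, each entirely black or entirely red. The generating function is therefore $e^A\sum_{\tau\geq0}(e^{2A}-1)^\tau$, which is \eqref{egf}.

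Given two such structures on disjoint label sets, unite their sets at the root and concatenate their sequences of nodes. This is injective, and gives the inequality.
\end{proof}

The series $A$ is that of Schr\"oder's fourth problem, and has radius of convergence $2\log2-1>\rho$ (see \cite{FS}). Since $e^{2A}-1$ has positive coefficients, the only zero of $2-e^{2A}$ in $|x|\leq\rho$ is $\rho$, where $e^A=\sqrt2$. Using $A'=1/(2-e^A)$, the principal part of \eqref{egf} there is $(\sqrt2-1)/(2(\rho-x))$. This gives \eqref{asy}.

\section{Legal lines and Whitehead graphs}\label{s3}

The first two lemmas are versions of facts from \cite{BFH1}. We include proofs because our maps need not send vertices to vertices, and powers of $\phi$ may be reducible.

\begin{lem}\label{lam}
There is a non-empty set $\LL$ of lines, invariant under $G$ and $\phi^{\pm1}$, whose members are legal in every $Y\in\Min(\phi)$.
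\end{lem}
\begin{proof}
Fix $Z\in\Min(\phi)$. For large $q$, the $f_Z^q$-image of any oriented edge contains in its interior two coherently oriented translates of some oriented edge. There are finitely many orbits of oriented edges. Hence there are an oriented edge $e$, a map $F=gf_Z^p$, and $\gamma\neq1$, such that the interior of $F(e)$ contains $e$ and $\gamma e$, both oriented as $F(e)$ is. Then $\gamma$ is hyperbolic, and its axis is legal and contains $e$.

Let $\Phi$ be the automorphism $\phi^p$ followed by conjugation by $g$. The union $\ell=\bigcup_jF^j(e)$ is a $\Phi$-invariant line. Let $\LL$ consist of the translates of $\ell,\phi\ell,\dots,\phi^{p-1}\ell$. It suffices to show that $\ell$ is legal in each $Y\in\Min(\phi)$.

Suppose that $\ell$ crosses an illegal turn in $Y$. By Lemma~\ref{qi} there is $j_0$ such that every line containing $F^{j_0}(e)$ in $Z$ crosses that turn in $Y$. One period of the axis of $\Phi^j(\gamma)$ in $Z$ contains $F^j(e)$, and hence $2^{j-j_0}$ distinct translates of $F^{j_0}(e)$. The stabiliser of a turn has order at most two. So the axis of $\Phi^j(\gamma)$ in $Y$ has at least $2^{j-j_0-1}$ illegal turns per period.

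On the other hand, the axis of $\gamma$ in $Y$ is covered by the $\langle\gamma\rangle$-translates of finitely many legal segments, say $s$. Their images under $f_Y^{pj}$ are legal and cover the axis of $\phi^{pj}(\gamma)$. That axis therefore has at most $2s$ illegal turns per period, a contradiction for large $j$.
\end{proof}

\begin{lem}\label{fill}
Every edge of every $X\in\O$ is crossed by a line of $\LL$.
\end{lem}
\begin{proof}
If an orbit of edges is missed, the stabilisers of the components of its complement give a proper free factor system carrying $\LL$. The smallest system carrying $\LL$ (Lemma~\ref{support}) is then proper. It is $\phi$-invariant and contains hyperbolic elements, which contradicts irreducibility.
\end{proof}

Let $v$ be a non-free vertex of some $X\in\O$, with stabiliser $H$. The group $H$ acts freely on the set $D_v$ of edges at $v$. The \emph{Whitehead graph} $W$ has vertex set $D_v$, with $y$ adjacent to $z$ if a line of $\LL$ crosses the turn $\{y,z\}$. It is $H$-invariant.

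\begin{lem}\label{comp}
Every component of $W$ contains two distinct elements of one $H$-orbit.
\end{lem}
\begin{proof}
Suppose that a component $B$ does not. Then its $H$-translates are pairwise disjoint, and $|B|\geq2$ by Lemma~\ref{fill}. Equivariantly detach the edges of $B$ from $v$, attach them to a new vertex, and join that vertex to $v$. We obtain a tree of $\O$ whose new edge is crossed by no line of $\LL$, contradicting Lemma~\ref{fill}.
\end{proof}

For each $y\in D_v$ choose a line $\ell_y\in\LL$ crossing $y$, with $\ell_{hy}=h\ell_y$. Let $\xi_y$ be its end on the side of $y$ away from $v$. Write $y\approx z$ if the length of
$$[\phi^jv,\phi^j\xi_y)\cap[\phi^jv,\phi^j\xi_z)$$
tends to infinity with $j$. By Lemma~\ref{qi}, this does not depend on the tree in which lengths are measured.

\begin{lem}\label{gate}
The relation $\approx$ is an $H$-invariant equivalence relation. Each class meets each $H$-orbit at most once.
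\end{lem}
\begin{proof}
For three rays in a tree with a common origin, the overlap of any two is at least the smaller of their overlaps with the third. This gives transitivity, and invariance is clear. If $1\neq h\in H$, then $\phi^j(h)$ fixes $\phi^jv$ and no edge. So the rays from $\phi^jv$ to $\phi^j\xi_y$ and to $\phi^j\xi_{hy}$ start with different edges, and $y\not\approx hy$.
\end{proof}

\section{Blow-ups and their colourings}\label{s4}

In this section $X\in\O$ has no free vertices, $v$ is a vertex of $X$, and $H$, $D_v$, $W$, $\approx$ are as above. Put $E=H\backslash D_v$.

Suppose that $Y\in\O$ collapses onto a point of the simplex of $X$. The edges of $X$ correspond to the uncollapsed edges of $Y$, and a line crosses such an edge in $X$ if and only if it does so in $Y$. Identify each $y\in D_v$ with the midpoint of the corresponding edge of $Y$.

\begin{defn}
The \emph{blow-up} of $v$ in $Y$ is the subtree $S\subset Y$ spanned by $D_v$. It is regarded as a non-metric $H$-tree with root $v$ and leaf set $D_v$. Its \emph{branches} are the components of $S\setminus\{v\}$.
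\end{defn}

The group $H$ permutes the branches freely. Hence each branch meets each orbit at most once, and $H\backslash S$ is a shape on $E$. The simplex of $Y$ is determined by the blow-ups of one vertex from each orbit.

Now assume that $Y\in\Min(\phi)$. Colour $y\in D_v$ black if $[v,y]$ is legal in $Y$, and red otherwise. The colouring is $H$-invariant, and we define the black subtree, the red trees and their feet in $S$ as for shapes.

\begin{lem}\label{local}
\begin{enumerate}[(i)]
\item Two black leaves in the same branch are $\approx$-equivalent.
\item Let $y$ be red and adjacent to $z$ in $W$. If $z$ is red, it lies in the red tree of $y$. If $z$ is black, the foot of that tree is over $z$. In both cases $y$ and $z$ lie in the same branch.
\item Every red leaf is joined in $W$ to a black leaf by a path whose other vertices are red.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $y$ is black, the ray $[v,\xi_y)$ is legal. Indeed, it is the union of $[v,y]$ and a ray of $\ell_y$, and these meet in the interior of an edge. For two black leaves of one branch, these legal rays share an initial segment. Its $f_Y^j$-images have lengths tending to infinity.

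(ii) The segment $[y,z]$ lies in a line of $\LL$, so it is legal. Let $a$ be the point where $[v,y]$ and $[v,z]$ separate, and let $b$ be the first point at which $[v,y]$ crosses an illegal turn. Since $[a,y]$ is legal, $b\in(v,a]$.

If $b\neq a$, then $y$ and $z$ both lie beyond this illegal turn, and no black leaf does. So they lie in the same red tree.

Suppose that $b=a$. If $z$ were red, the first illegal turn of $[v,z]$ would also be at $a$, because $[v,a]$ and $[a,z]$ are legal. The directions from $a$ to $y$ and to $z$ would then both lie in the gate of the direction to $v$, although $[y,z]$ is legal. So $z$ is black. No black leaf lies in the direction from $a$ to $y$, so $a$ is the foot of the red tree of $y$.

(iii) Otherwise a component of $W$ is entirely red. By (ii) it lies in one branch, contradicting Lemma~\ref{comp}.
\end{proof}

In particular every branch contains a black leaf, and $H\backslash S$ is a coloured shape. The next statement is what removes the group $H$ from the problem.

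\begin{prop}\label{code}
The blow-up $S$ is determined by the coloured shape $H\backslash S$.
\end{prop}
\begin{proof}
The graph $W$ and the relation $\approx$ do not depend on $Y$, so we may use them. Take a branch $\bar B$ of $H\backslash S$ and a black leaf $y\in D_v$ projecting into it. It suffices to recover the leaves of the branch $B$ of $S$ containing $y$.

By Lemmas~\ref{gate} and~\ref{local}(i), the black leaves of $B$ are exactly the elements equivalent to $y$ that project to black leaves of $\bar B$. By Lemma~\ref{local}(ii) and (iii), the red leaves of $B$ are exactly those that can be reached from these by paths in $W$ through red vertices.
\end{proof}

By Lemma~\ref{comp}, we can fix a shortest path $y_0,\dots,y_c$ in $W$ with $y_c=hy_0$ for some $h\neq1$. By minimality, $y_0,\dots,y_{c-1}$ lie in distinct orbits. They give a cyclically ordered subset $C\subseteq E$ of size $c\geq1$, independent of $Y$. A \emph{run} is a maximal non-empty set of consecutive red elements of $C$.

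\begin{lem}\label{runs}
The set $C$ contains a black leaf. Each run lies in a single red tree. The two black elements flanking it are distinct, and the foot of the tree is over both.
\end{lem}
\begin{proof}
Extend the path by $y_{i+c}=hy_i$. If $y_{i+1},\dots,y_{i+r}$ are red, with $r\geq1$, then $y_i,\dots,y_{i+r+1}$ lie in one branch by Lemma~\ref{local}(ii). A branch cannot contain both $y_i$ and $hy_i$, so $r\leq c-2$. The remaining claims follow from Lemma~\ref{local}(ii).
\end{proof}

\section{Counting coloured shapes}\label{s5}

This section is purely combinatorial. Fix a finite set $E$ and a set $J\subsetneq E$ of red leaves. For a red forest $\K$ on $J$, let $M(\K)$ be the number of coloured shapes with red forest $\K$ centred at a given black leaf. By symmetry, it does not depend on that leaf. Put $M(J)=\sum_\K M(\K)$. Lemma~\ref{nu} says that, for every $u\in E$,
\begin{equation}\label{sumM}
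\sum_{J\not\ni u}M(J)=\nu_{|E|-1}.
\end{equation}

\begin{lem}\label{holder}
Fix a red forest $\K$, and a black leaf $z_K$ for each $K\in\K$. Consider the coloured shapes with red forest $\K$ in which the foot of each $K$ is over $z_K$.
\begin{enumerate}[(i)]
\item There are at most $M(\K)$ of them.
\item Given $K_0\in\K$ and distinct black leaves $u,w$, at most $M(\K)/2$ of them have the foot of $K_0$ over both $u$ and $w$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Write $\K=\{K_1,\dots,K_s\}$ and $z_i=z_{K_i}$. Each coloured shape in question is obtained, in a unique way, from a shape $R$ on the black leaves by attaching $K_1,\dots,K_s$ in turn. The tree $K_i$ is attached to a node, or to the interior of an edge, on the current path from the root to $z_i$. Put $\epsilon_i=0$ in the first case and $\epsilon_i=1$ in the second.

At step $i$ that path has at most $\tau_{z_i}(R)+\epsilon_1+\dots+\epsilon_{i-1}$ nodes, and it has one more edge than it has nodes. So $R$ contributes at most $P(\tau_{z_1},\dots,\tau_{z_s})$, where
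$$P(t_1,\dots,t_s)=\sum_{\epsilon\in\{0,1\}^s}\ \prod_{i=1}^s(t_i+\epsilon_1+\dots+\epsilon_i).$$
Equality holds when all the $z_i$ coincide. Thus $M(\K)=\sum_RP(\tau_u,\dots,\tau_u)$ for any black $u$.

The polynomial $P$ has non-negative coefficients. For a monomial of degree $l\geq1$, the inequality of arithmetic and geometric means gives
\begin{equation}\label{amgm}
\tau_{z_{i_1}}\cdots\tau_{z_{i_l}}\leq\tfrac1l\big(\tau_{z_{i_1}}^l+\dots+\tau_{z_{i_l}}^l\big).
\end{equation}
Since $\sum_R\tau_z^l$ does not depend on $z$, part (i) follows.

(ii) Now let $K_1,\dots,K_s$ be the trees other than $K_0$. Replace $K_0$ by a single leaf $*$, and let $R$ range over shapes on $(E\setminus J)\cup\{*\}$. Write $\RR(u,w,\dots)$ for the set of those in which the parent of $*$ is over each of the listed leaves. As above, our count is at most $\sum_{\RR(u,w)}P(\tau_{z_1},\dots,\tau_{z_s})$, while $M(\K)=\sum_{\RR(u)}P(\tau_u,\dots,\tau_u)$. By \eqref{amgm}, it is enough to prove that
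\begin{equation}\label{two}
\sum_{\RR(u,w)}\tau_z^l\ \leq\ \sum_{\RR(u,w)}\tau_u^l\ \leq\ \frac12\sum_{\RR(u)}\tau_u^l
\end{equation}
for all black $z$ and all $l\geq0$, where $0^0=1$.

The first inequality is an equality, by symmetry, if $z\in\{u,w\}$. For other $z$, the two sums agree on $\RR(u,w,z)$, again by symmetry. Take $R\in\RR(u,w)\setminus\RR(u,w,z)$. Let $a$ and $b$ be the vertices where the paths to $z$ and to $w$ leave the path to $u$. The parent of $*$ lies in $(a,b]$. Interchange the planted subtree at $a$ containing $z$ with the planted subtree at $b$ containing $u$, and then swap the labels $u$ and $z$. This is an involution $R\mapsto R'$ of $\RR(u,w)\setminus\RR(u,w,z)$. Since $b$ is further from the root than $a$, we have $\tau_u(R')\geq\tau_z(R)$. This proves the first inequality.

For the second, we inject $\RR(u,w)$ into $\RR(u)\setminus\RR(u,w)$, preserving $\tau_u$. Let $p$ be the parent of $*$, and let $b$ be as before. If $p\neq b$, interchange everything hanging off the path to $u$ at $p$ with everything hanging off it at $b$. If $p=b$, move the planted subtree at $b$ containing $w$ to the root; the vertex $b$ remains a node, because of $*$. Each operation is reversible. Their images are disjoint, since $w$ leaves the path to $u$ at a node after the first, and at the root after the second.
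\end{proof}

The next proof uses the classical enumeration of trees by successive insertion of leaves (see \cite{Fel}).

\begin{lem}\label{urn}
Fix $r\geq1$ elements of $J$ and a black leaf $u$. Among the coloured shapes with red set $J$ centred at $u$, at most $M(J)/(2r-1)$ have these $r$ elements in one red tree.
\end{lem}
\begin{proof}
Each centred coloured shape is built, in a unique way, from a shape on the black leaves by inserting the red leaves in a fixed order. Put the $r$ given elements first. Each leaf is joined by a new edge to a \emph{site}: a node or an edge that lies on the path from the root to $u$, or in a red tree.

Using a node site adds one edge site. Using an edge site adds two edge sites and one node site. Fix the black shape, and fix for each step whether a node or an edge is used. The number of choices at each step is then independent of the earlier choices.

Suppose that $i\geq1$ leaves have been inserted, all in one red tree. That tree has at most $2i-1$ edges, and at most $i-1$ nodes other than its foot. The path to $u$ has at least two edges and one node, and using any of these starts a new red tree. So the proportion of choices keeping the next leaf in the same tree is at most
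$$\max\Big\{\frac{2i-1}{2i+1},\frac{i-1}{i}\Big\}=\frac{2i-1}{2i+1}.$$
The product of these numbers for $1\leq i<r$ is $1/(2r-1)$.
\end{proof}

\section{The valence of the Minset}\label{s6}

\begin{prop}\label{onevertex}
Let $X\in\O$ have no free vertices, and let $v$ be a vertex at which there are $d$ orbits of edges under its stabiliser. At most $\nu_{d-1}$ different blow-ups of $v$ occur in points of $\Min(\phi)$.
\end{prop}
\begin{proof}
By Proposition~\ref{code}, it is enough to count the coloured shapes that arise in Section~\ref{s4}. Let $N(J)$ be the number with red set $J$. Let $r$ be the length of the longest run of $J$ in $C$, with $r=0$ if $J\cap C=\emptyset$. We claim that
$$N(J)\leq\frac{M(J)}{r+1}.$$

Fix a red forest $\K$ that occurs. By Lemma~\ref{local}(ii) and (iii), each $K\in\K$ has a leaf adjacent in $H\backslash W$ to a black leaf. Choose one such black leaf $z_K$. By Lemma~\ref{local}(ii), the foot of $K$ is over $z_K$ in every coloured shape that arises with this red forest. By Lemma~\ref{holder}(i), there are at most $M(\K)$ such shapes.

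Summing over $\K$ proves the claim for $r=0$. If $r=1$, Lemmas~\ref{runs} and~\ref{holder}(ii) improve each term to $M(\K)/2$. If $r\geq2$, Lemma~\ref{runs} restricts the sum to forests in which a fixed longest run lies in one tree. Lemma~\ref{urn} then gives $N(J)\leq M(J)/(2r-1)\leq M(J)/(r+1)$.

If $N(J)\neq0$, then $C$ has a black element, and each black element is followed by at most $r$ consecutive red ones. Hence $|C\setminus J|\geq|C|/(r+1)$. By the claim and \eqref{sumM},
$$\sum_JN(J)\leq\sum_J\frac{|C\setminus J|}{|C|}M(J)=\frac1{|C|}\sum_{u\in C}\ \sum_{J\not\ni u}M(J)=\nu_{d-1}.\qedhere$$
\end{proof}

\begin{thm}\label{upper}
Let $\phi\in\Aut(\G)$ be irreducible with $\lambda(\phi)>1$. Then $\val_\phi(\Delta)\leq\nu_{2n+k-2}$ for every simplex $\Delta$ of $\O(\G)$.
\end{thm}
\begin{proof}
Replacing $\Delta$ by a face cannot decrease the valence. As $k\geq1$, we can repeatedly collapse an orbit of edges joining free to non-free vertices. So we may assume that the trees of $\Delta$ have no free vertices.

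The quotient graph then has $k$ vertices and $n+k-1$ edges. Its vertex degrees $d_1,\dots,d_k$ satisfy $\sum_i(d_i-1)=2n+k-2$. A simplex having $\Delta$ as a face is determined by $k$ blow-ups. So Proposition~\ref{onevertex} and Lemma~\ref{nu} give
$$\val_\phi(\Delta)\leq\prod_{i=1}^k\nu_{d_i-1}\leq\nu_{2n+k-2}.\qedhere$$
\end{proof}

\section{Automorphisms attaining the bound}\label{s7}

Assume that $n+k\geq3$ and that $H=G_1$ has more than two elements. We use the graph of groups with a central vertex carrying $H$, with $n$ loops at the centre, and with $k-1$ further edges ending at vertices carrying $G_2,\dots,G_k$. It has at least two edges. Let $X$ be its Bass--Serre tree, and let $v$ be the vertex fixed by $H$.

\subsection{Moves}
Let $\Gamma$ be the set of the $2n+k-1$ oriented edges leaving the centre. If $x\in\Gamma$ is a loop, put $x^*=\bar x$ and $\hat x=x$. Otherwise put $x^*=x$ and $\hat x=xt\bar x$, for a fixed non-trivial $t$ in the group at the far end of $x$.

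A \emph{letter} is an oriented loop, or a path $xt'\bar x$ with $x$ not a loop and $t'\neq1$. A hyperbolic conjugacy class is represented by a cyclic word $\ell_1g_1\cdots\ell_sg_s$, with letters $\ell_i$ and \emph{labels} $g_i\in H$. We allow words to be read in either direction.

If $\ell_i$ ends with $\bar y$ and $\ell_{i+1}$ begins with $z$, the \emph{junction} between them crosses the turn $\{y,g_iz\}$. The junction is \emph{bad}, of \emph{type} $\{y,z\}$, if $g_i=1$. The word is reduced when $y\neq z$ at every bad junction. Let $b(\gamma)$ be the number of bad junctions of the reduced word for $\gamma$.

For $x\in\Gamma$, $\Omega\subseteq\Gamma\setminus\{x,x^*\}$ and $1\neq g\in H$, the \emph{move} $s(x,\Omega,g)$ inserts $\hat xg$ before each $y\in\Omega$, and inserts $g^{-1}\hat x^{-1}$ after each $\bar y$ with $y\in\Omega$. It is the identity on vertex groups and fixes $\hat xg$. It is therefore invertible on the fundamental group, and represents an element of $\Aut(\G)$. Call a move $s$ \emph{lossless} on $\gamma$ if $b(s\gamma)=b(\gamma)$.

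\begin{lem}\label{moves}
Let $s=s(x,\Omega,g)$, and call the types $\{x,y\}$ with $y\in\Omega$ \emph{exposed}.
\begin{enumerate}[(i)]
\item We have $b(s\gamma)\leq b(\gamma)$.
\item If $\gamma$ has no bad junction of exposed type, the bad junctions of $s\gamma$ correspond to those of $\gamma$. A type $\{z,y\}$ with $z\notin\Omega$ and $y\in\Omega$ becomes $\{z,x\}$, and the other types are unchanged.
\item Suppose that $\gamma$ is the result of a lossless move $s(x',\Omega',g')$ with $x^*\in\Omega'$ and $g'\neq g^{-1}$. If $s$ is lossless on $\gamma$, then $\gamma$ has no bad junction of exposed type.
\end{enumerate}
\end{lem}
\begin{proof}
Make the insertions, and cancel $g^{-1}\hat x^{-1}\hat xg$ at the bad junctions whose type is contained in $\Omega$. The resulting word $\gamma'$ has $b(\gamma)$ bad junctions, with types changed as in (ii). It is reduced except at those that were exposed. This proves (ii). The word $\gamma'$ also has the following property:
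\begin{equation}\label{prep}
\text{every letter ending with $\bar y$, $y\in\Omega$, is followed by the label $g^{-1}$ or $1$.}
\end{equation}

A further reduction step acts on a subword $g_1\ell^{-1}\,1\,\ell'g_2$, where $\ell$ and $\ell'$ begin with the same edge. If $\ell\neq\ell'$, the two letters merge and one bad junction is lost. If $\ell=\ell'$, the subword becomes the label $g_1g_2$. The number of bad junctions then drops, unless $g_1\neq1$ and $g_1g_2=1$, in which case it is unchanged. This proves (i).

If $s$ is lossless, every step is of this last kind and creates the label $1$. So $s\gamma$ satisfies \eqref{prep}. Moreover, suppose that $\gamma$ has an exposed junction, from which it reads $\ell g_0$ in the direction $x$. Then $\gamma'$ contains $g_0^{-1}\ell^{-1}\,1\,\hat xg$. Reducing here first, we see that $\ell g_0=\hat xg$.

In the situation of (iii), property \eqref{prep} for the preceding move says that $\hat x$ is always followed in $\gamma$ by $g'^{-1}$ or $1$. Neither equals $g$, so there is no exposed junction.
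\end{proof}

\subsection{The automorphism}
Write $\theta_x$ for a move $s(x,\Gamma\setminus\{x,x^*\},g)$. Choose $u\in\Gamma$, not a loop if $k\geq2$. Let $x_1,\dots,x_r\in\Gamma$ contain one orientation of each edge. Let $f$ be the result of applying the following moves, in this order:
\begin{enumerate}[(a)]
\item $\theta_{x_r},\theta_{x_1},\theta_{x_2},\dots,\theta_{x_r}$;
\item for each loop $z$ among the $x_i$, a move $s(w,\{z\},g)$ with $w\in\Gamma\setminus\{z,z^*\}$, followed by $\theta_{z^*}$;
\item a move $\theta_w$ with $w\in\Gamma\setminus\{u,u^*\}$, followed by $\theta_{u^*}$.
\end{enumerate}
Choose the group element of each move to be non-trivial and different from the inverse of the preceding one. This is possible because $|H|>2$. Let $h$ be the element used in the last move.

Lift $f$ to $X$ so that it fixes $v$ and commutes with $H$, and let $\psi\in\Aut(\G)$ be the corresponding automorphism. We identify $\Gamma$ with representatives of the $H$-orbits of edges at $v$.

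Moves send paths without bad junctions to paths without bad junctions. So all iterates of $f$ are injective on edges. By (a), the image of each edge crosses every orbit of edges. Give $X$ the Perron--Frobenius metric, for which $f$ stretches every edge by the same factor $\mu>1$. A class $\gamma$ with $b(\gamma)=0$ is stretched by exactly $\mu^j$ under $\psi^j$. Hence, for all $p\geq1$,
$$\lambda(\psi^p)=\mu^p\qquad\text{and}\qquad X\in\Min(\psi^p).$$

The moves in (c) give two further properties.
\begin{enumerate}[(F1)]
\item For every $x\in\Gamma$, the path $f(x)$ begins with $u^*$.
\item Consider the $f$-image of an edge, or of an axis without bad junctions. Every turn that it crosses at a vertex of $Gv$ is a translate of $\{u,hx\}$ with $x\in\Gamma\setminus\{u,u^*\}$, or of $\{y,gz\}$ with $y,z\in\{u,u^*\}$ and $g\neq1$.
\end{enumerate}

\begin{lem}\label{kill}
If $b(\gamma)>0$, then $b(\psi\gamma)<b(\gamma)$.
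\end{lem}
\begin{proof}
Suppose that all the moves are lossless. Parts (ii) and (iii) of Lemma~\ref{moves} apply to each move in (a) after the first. So when $\theta_{x_i}$ is applied, there is no type $\{x_i,y\}$ with $y\notin\{x_i,x_i^*\}$. Each type $\{x_i^*,y\}$ becomes $\{x_i^*,x_i\}$, and the other types are unchanged. After (a), only types $\{z,z^*\}$ with $z$ a loop remain.

In (b), no type present is exposed for $s(w,\{z\},g)$. This move turns $\{z,z^*\}$ into $\{w,z^*\}$ and preserves the other types. The type $\{w,z^*\}$ is exposed for $\theta_{z^*}$, so by Lemma~\ref{moves}(iii) it does not occur. The other types are again preserved. After (b) there are no bad junctions, so $b(\gamma)=0$.
\end{proof}

\begin{prop}\label{iwip}
The automorphism $\psi$ is fully irreducible.
\end{prop}
\begin{proof}
Suppose that $\psi^p$ is reducible. Then there are a hyperbolic $\gamma$, a tree $X'\in\O$, and a proper $G$-invariant subforest $U\subset X'$ containing the axes of all $\psi^{pj}(\gamma)$, $j\geq0$. By Lemma~\ref{kill}, after replacing $\gamma$ by such an iterate, we may assume that $\gamma=\psi(\gamma_0)$ with $b(\gamma_0)=0$.

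The axes of the conjugates of $\gamma$ cover $X$. At each vertex, the turns they cross define a graph on the set of edges at that vertex. We claim that every component of this graph has non-trivial stabiliser. This is clear at vertices outside $Gv$, where there is a single orbit of edges.

At $v$, a turn $\{u^*,gu^*\}$ with $g\neq1$ is crossed, by (F1). The edge $u$ is crossed before the last move is applied, so some turn $\{u,gz\}$ with $z\in\{u,u^*\}$ and $g\neq1$ is crossed. For the same reason, $\{u,hx\}$ is crossed for each remaining $x\in\Gamma$. This proves the claim.

Let $\chi=\psi^{pj}$, with $j$ large, and let $e$ be an edge of $X$. As $\gamma'$ ranges over the conjugates of $\gamma$ whose axes contain $e$, the axes of the $\chi(\gamma')$ all contain the long segment $f^{pj}(e)$. By Lemma~\ref{qi} they overlap pairwise in $X'$, so they lie in one component $U(e)$ of $U$. We have $U(ge)=\chi(g)U(e)$.

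The function $U(e)$ is constant on each component of the graph at a vertex $a$. By the claim, for $e$ at $a$ the subtree $U(e)$ is invariant under a non-trivial element fixing $\chi(a)$, and so it contains $\chi(a)$. Thus adjacent edges give the same component, and $U(e)$ does not depend on $e$. It is then a proper $G$-invariant subtree of $X'$, contradicting minimality.
\end{proof}

\subsection{The neighbouring simplices}

\begin{prop}\label{realise}
Each coloured shape on $\Gamma$ that is centred at $u$, and in which $u^*$ is black, gives a simplex that meets $\Min(\psi^2)$ and has the simplex of $X$ as a face. Different coloured shapes give different simplices.
\end{prop}
\begin{proof}
Let $R$ be such a coloured shape. Rename each red leaf $x$ as $hx$, and glue the $H$-translates of $R$ at their roots. This gives an $H$-tree $S$ with root $v$ and leaf set $H\Gamma$.

Let $\e$ be the least edge length of $X$ divided by $3\mu$. Let $B$ be the closed $\e$-ball about $v$ in $X$, and identify its endpoints with $H\Gamma$. Give the edges of $S$ that contain no leaf a common length less than $\e/|\Gamma|$. The remaining edges can then be given positive lengths, $H$-invariantly, so that
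$$d_S(v,x)=\e\quad\text{for $x$ black},\qquad d_S(u,hx)=2\e\quad\text{for $x$ red}.$$
Let $Y\in\O$ be obtained from $X$ by equivariantly replacing $B$ with $S$. It collapses onto a point of the simplex of $X$.

We first define a map $\alpha:X\to Y$. If $y,z$ are black and $g\neq1$, the path from $y$ to $gz$ in $S$ passes through $v$, so it has length $2\e$. It follows from (F1) and (F2) that each piece in which the $f$-image of an edge meets a translate of $B$ has the same length in the corresponding translate of $S$. All vertices of $X$ are non-free. Send each vertex $a$ to the non-free vertex $\psi(a)$ of $Y$, and extend linearly. The resulting map $\alpha$ is $\psi$-equivariant and $\mu$-Lipschitz.

Next we define $\beta:Y\to X$, equal to $f$ outside the translates of $S$. By (F1), $f$ maps all the segments $[v,x]\subset B$, $x\in\Gamma$, onto one segment $\sigma$. So it maps all the segments $[u,hx]\subset B$ onto $\bar\sigma\cdot h\sigma$. On the black subtree of $R$, let $\beta$ send the point at distance $t$ from $v$ to the point at distance $\mu t$ along $\sigma$. On the red trees, let it send the point at distance $t$ from $u$ to the point at distance $\mu t$ along $\bar\sigma\cdot h\sigma$.

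These two rules agree on $[v,u]$, which contains all the feet. They also agree with $f$ at the leaves. Extending equivariantly, we get a $\psi$-equivariant, $\mu$-Lipschitz map $\beta$. The composition $\alpha\beta:Y\to Y$ represents $\psi^2$ and is $\mu^2$-Lipschitz. Hence $Y\in\Min(\psi^2)$.

Finally, the partitions of the set of non-free vertices given by the edges of $Y$ depend only on the simplex of $Y$. An edge of $S$ separates the endpoints of exactly those edges of $X$ that label the leaves below it. So the simplex determines $S$. In turn $S$ determines the shape $H\backslash S$ and the colouring, because $x$ is red exactly when $hx$ lies in the branch of $u$.
\end{proof}

\begin{thm}\label{sharp}
Suppose that $n+k\geq3$ and that some $G_i$ has more than two elements. There are a fully irreducible $\phi\in\Aut(\G)$ with $\lambda(\phi)>1$, and a simplex $\Delta$ meeting $\Min(\phi)$, such that $\val_\phi(\Delta)=\nu_{2n+k-2}$ if $k\geq2$, and $\val_\phi(\Delta)\geq\frac12\nu_{2n+k-2}$ if $k=1$.
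\end{thm}
\begin{proof}
Take $\phi=\psi^2$, which is fully irreducible by Proposition~\ref{iwip}, and let $\Delta$ be the simplex of $X$. If $k\geq2$ then $u^*=u$, so Proposition~\ref{realise} applies to all $\nu_{2n+k-2}$ coloured shapes centred at $u$. Equality follows from Theorem~\ref{upper}.

If $k=1$, recolouring the red tree containing $u^*$ injects the centred shapes with $u^*$ red into those with $u^*$ black. So Proposition~\ref{realise} applies to at least half of them.
\end{proof}

\section{Definitions and standard results}\label{s8}

Details can be found in \cite{GL,FM,FMS1}.

\begin{defn}
The space $\O(\G)$ consists of the minimal simplicial metric $G$-trees with trivial edge stabilisers whose non-trivial vertex stabilisers are the conjugates of the $G_i$, up to equivariant isometry. A vertex is \emph{free} if its stabiliser is trivial, and free vertices are required to have degree at least three. Varying the edge lengths of a tree gives an \emph{open simplex}. Its \emph{faces} are the simplices of $\O(\G)$ obtained by collapsing invariant subforests.
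\end{defn}

\begin{defn}
The group $\Aut(\G)$ consists of the automorphisms permuting the conjugacy classes of the $G_i$. A map $f$ is \emph{$\phi$-equivariant} if $f(gx)=\phi(g)f(x)$; such a self-map of a tree \emph{represents} $\phi$. The \emph{displacement} $\lambda_\phi(X)$ is the least Lipschitz constant of a map $X\to X$ representing $\phi$. It equals the supremum, over hyperbolic $\gamma$, of the ratio of the translation lengths of $\phi(\gamma)$ and $\gamma$. We set $\lambda(\phi)=\inf_X\lambda_\phi(X)$ and $\Min(\phi)=\{X:\lambda_\phi(X)=\lambda(\phi)\}$.
\end{defn}

\begin{defn}
An automorphism is \emph{reducible} if some representative preserves a proper $G$-invariant subforest containing the axis of a hyperbolic element. Equivalently \cite[Section~8]{FM}, it preserves a proper free factor system strictly larger than $\G$. Otherwise it is \emph{irreducible}. It is \emph{fully irreducible} if all its positive powers are irreducible.
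\end{defn}

\begin{thm}[{\cite[Section 8, in particular Theorems 8.6 and 8.19]{FM}}]\label{tt}
If $\phi$ is irreducible, then $\Min(\phi)$ is non-empty. Every $Y\in\Min(\phi)$ admits a train track map $f_Y$ representing $\phi$ that stretches every edge by $\lambda(\phi)$. In particular, for all $j\geq1$, the restriction of $f_Y^j$ to any edge is an embedding that multiplies distances by $\lambda(\phi)^j$.
\end{thm}

Between two trees of $\O$ there are equivariant Lipschitz maps in both directions. Their compositions are at bounded distance from the identity, so these maps are quasi-isometries. This identifies the ends of the two trees. Stability of quasi-geodesics in trees gives the following form of bounded cancellation.

\begin{lem}\label{qi}
Let $X,Y\in\O$. There is $c>0$ with the following property. If two geodesics, with endpoints among the ends and the non-free vertices, overlap in length $L$ in $X$, then they overlap in length at least $L/c-c$ in $Y$. Also, for each finite segment $\sigma$ of a line in $Y$, there is a finite segment $\sigma'$ of that line in $X$ such that every line containing $\sigma'$ in $X$ contains $\sigma$ in $Y$.
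\end{lem}

A free factor system containing $\G$ \emph{carries} a set of lines if each line lies in the minimal subtree of a conjugate of one of its members. The last lemma is the relative form of \cite[Corollary~2.6.5]{BFH2}, with the same proof.

\begin{lem}\label{support}
Among the free factor systems containing $\G$ that carry a given set of lines, there is a smallest one.
\end{lem}
\begin{proof}
Chains of such systems have bounded length, and $\{G\}$ carries every line. So it suffices to show that the meet of two carrying systems is a carrying system. By the Kurosh theorem the meet, formed by the non-trivial intersections of conjugates of members, is a free factor system containing $\G$.

Suppose that a line lies in the minimal subtrees $T_P$ and $T_Q$ of two free factors $P$ and $Q$. Each factor has finitely many orbits of edges on its subtree. Since $G$ acts freely on edges, two edges in the same $P$-orbit and the same $Q$-orbit lie in the same $(P\cap Q)$-orbit. So $P\cap Q$ has finitely many orbits of edges on $T_P\cap T_Q$. Hence it is not elliptic, and its minimal subtree contains every line of $T_P\cap T_Q$.
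\end{proof}

\end{document}
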